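\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}

\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\e{{\varepsilon}}
\newcommand{\wa}{\widehat{\alpha}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Div}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\title{Containment problem for arbitrary sets of points in $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For the ideal $I$ of a finite set of points in $\P^2$, the symbolic power $I^{(m)}$ lies in $I^r$ once $m/r\geq 2$. B. Harbourne and C. Huneke conjectured that a single curve through the points forces an explicit improvement of the constant $2$, however many points there are and however they lie on the curve. We prove such an improvement in characteristic zero. If $a$ is the Waldschmidt constant of $I$ and $M$ is the irrelevant ideal, then $I^{(m)}\subseteq M^jI^r$ whenever $0\leq j\leq am-(2a-1)r$. Star configurations show that this is best possible. In particular, the resurgence is at most $2-1/a$. For points on a curve of degree $d$, we get $I^{(m)}\subseteq I^r$ whenever $m/r\geq 2-1/d$, which is more than half of the conjectured improvement.
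\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $Z\subset\P^2$ be a nonempty finite set, let $I=I(Z)$ be its ideal in $R=K[x,y,z]$, and let $M=(x,y,z)$.
The symbolic power $I^{(m)}$ is generated by the forms having multiplicity at least $m$ at each point of $Z$.
By \cite{ELS,HoHu}, we have $I^{(2r)}\subseteq I^r$ for all $r$.
Two invariants are used to measure how much better one can do for a given set $Z$ (see \cite{BH}).

\begin{defn}
Write $\alpha(J)$ for the least degree of a nonzero form in a homogeneous ideal $J\neq 0$.
The resurgence and the Waldschmidt constant of $I$ are
\[
\rho(I)=\sup\{m/r \mid I^{(m)}\not\subseteq I^r\}
\quad\text{and}\quad
\wa(I)=\inf_{m\geq1}\frac{\alpha(I^{(m)})}{m}.
\]
\end{defn}

Bocci and Harbourne \cite[Theorem 1.2.1]{BH} proved that
\begin{equation}\label{EqBH}
\frac{\alpha(I)}{\wa(I)}\leq\rho(I)\leq\frac{\reg(I)}{\wa(I)}.
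\end{equation}
When a curve of low degree contains many of the points, the upper bound can be far larger than $2$, and special methods have been needed.
For instance, Denkert and Janssen \cite{DJ} used explicit vector space bases to determine all containments $I^{(m)}\subseteq I^r$ for two families of points on a pair of lines.
Their resurgences never exceed $4/3$, although the regularity is unbounded in both families.

Harbourne and Huneke predicted that this behavior is general.
They asked for which $m$, $j$ and $r$ one has $I^{(m)}\subseteq M^jI^r$ \cite[Question 1.3]{HaHu}, and they conjectured \cite[Conjecture 4.1.4]{HaHu} that
\begin{equation}\label{EqConj}
I^{(m)}\subseteq I^r\quad\text{whenever}\quad \frac mr\geq 2-\frac{2}{\alpha(I)+1}.
\end{equation}
They verified \eqref{EqConj} for star configurations, complete intersections and general points.
Harbourne's earlier conjecture that $I^{(2r-1)}\subseteq I^r$ for all $r$ is false \cite{DST}, and Grifo \cite{Grifo} proposed that it should hold for $r\gg0$.

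For arbitrary $Z$, the strongest results we know of are those of Bisui, H\`a and Mahato \cite[Theorems 1.2 and 1.5]{BHM}.
As special cases of much more general theorems, they obtain $\rho(I)<2$, hence Grifo's conjecture, and also $I^{(2r)}\subseteq M^rI^r$ in characteristic zero.
These statements do not say how far $\rho(I)$ is from $2$, or how large $r$ must be for $I^{(2r-1)}\subseteq I^r$ to hold.
We give explicit bounds for both in terms of $\wa(I)$ alone.

\subsection{Preliminaries}

From now on, $K$ is an algebraically closed field of characteristic $0$, the letters $m$ and $r$ denote positive integers, and $j$ denotes a nonnegative integer.
Nothing is assumed about the position of the points.
The following configurations turn out to be extremal.

\begin{defn}
A star configuration on $s\geq2$ lines is the set of $\binom s2$ pairwise intersection points of $s$ distinct lines, no three of which are concurrent.
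\end{defn}

The ideal of a star configuration has regularity $2\wa(I)-1$.
Our main result says that, for the purpose of proving containments, every set of points can be treated as if this were its regularity.

\begin{thm}\label{ThmEarlyMain}
Let $I$ be the ideal of a nonempty finite set of points in $\P^2$, and let $a=\wa(I)$.
\begin{enumerate}[(a)]
\item If $0\leq j\leq am-(2a-1)r$, then $I^{(m)}\subseteq M^jI^r$.
In particular, $I^{(m)}\subseteq I^r$ whenever $m/r\geq 2-1/a$, and
\[
\rho(I)\leq 2-\frac1{\wa(I)}.
\]
\item If the points form a star configuration, then equality holds in the bound on $\rho(I)$, and for even $m$ the condition in (a) is also necessary.
\end{enumerate}
\end{thm}

Part (a) is proved in Proposition \ref{PropLarge} and Theorem \ref{ThmSmall}.
The case $m=2r$ is due to \cite{BHM}, and the case $m>2r$ is no harder; the substance of the theorem is the range $m<2r$.
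Part (b) follows from computations in \cite{BH} and is recorded in Proposition \ref{PropStar}.

The Waldschmidt constant is hard to compute, but it is easy to bound from above, and an upper bound is all that is needed when $m<2r$.
This leads to our second result.

\begin{thm}\label{ThmEarlyUniform}
Let $I$ be the ideal of $n\geq1$ points lying on a plane curve of degree $d$, which may be singular or reducible, and let $c=\min(d,\sqrt n)$.
\begin{enumerate}[(a)]
\item We have $I^{(m)}\subseteq I^r$ whenever $m/r\geq 2-1/c$.
\item For each integer $k\geq1$, we have $I^{(2r-k)}\subseteq I^r$ for all $r\geq kc$.
In particular, Harbourne's containment $I^{(2r-1)}\subseteq I^r$ holds for all $r\geq c$.
\end{enumerate}
\end{thm}

Theorem \ref{ThmEarlyUniform} is proved in Section \ref{SecCons}.
We also show there that the gap $1/c$ has the correct order of magnitude in both $d$ and $n$.

\begin{rem}
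We do not prove conjecture \eqref{EqConj} itself: it predicts the gap $2/(d+1)$, and we obtain $1/d$.
As far as we know, the conjecture remains open in characteristic $0$.
It is false in positive characteristic, where the gap can be as small as $1/(d-1)$; see Remark \ref{RemCharP}.
\end{rem}

\section{Main Results}

\subsection{Subideals of Small Regularity}

Since $\reg(I)$ is not bounded in terms of $\wa(I)$, we work with subideals of $I$ of the form $g\,I(Y)$, where $Y$ consists of the points of $Z$ at which the form $g$ does not vanish.
Given $f\in I^{(m)}$, we will find $r$ such subideals, depending on $f$, whose product contains $f$.
Some of them may have large regularity, and we will control only the average.

\begin{notation}
A \emph{divisor} means an effective $\Q$-divisor $D=\sum a_CC$ on $\P^2$, where $C$ runs over irreducible curves.
Degree and multiplicity at a point are extended linearly, so $\mult_pD\leq\deg D$.
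We write $\mult_YD\geq u$ if $\mult_pD\geq u$ for all $p\in Y$.
Thus
\[
\wa(I(Z))=\inf\{\deg D\mid \mult_ZD\geq1\}\geq 1.
\]
For a finite set $Y$, we write $\reg(Y)$ for the Castelnuovo--Mumford regularity of $I(Y)$.
If $Y\neq\emptyset$, this is the least $t$ such that $Y$ imposes independent conditions on forms of degree $t-1$.
Also, $I(\emptyset)=R$ and $\reg(\emptyset)=0$.
\end{notation}

We use two standard facts.
\begin{enumerate}[(F1)]
\item Let $\mathcal J(D)$ be the multiplier ideal of a divisor $D$.
Then $H^1(\P^2,\mathcal J(D)(t))=0$ for all integers $t>\deg D-3$, and $\mathcal J(D)$ vanishes at each point $p$ with $\mult_pD\geq2$ \cite[Theorem 9.4.8 and Proposition 9.3.2]{Laz}.
If all coefficients of $D$ are less than $1$, then $\mathcal J(D)$ is trivial away from the finitely many singular points of the support of $D$.
\item If $J$ and $J'$ are nonzero homogeneous ideals and $\dim R/J\leq1$, then $\reg(JJ')\leq\reg(J)+\reg(J')$ \cite[Theorem 2.5]{CH}.
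\end{enumerate}

The case $u=1$ of the first lemma is a familiar use of vanishing theorems, going back to Esnault and Viehweg \cite{EV}.
The general case comes from making up the missing multiplicity with curves of degree $\reg(Y)$.

\begin{lem}\label{LemReg}
Let $Y$ be a finite set and let $0<u\leq1$ be rational.
Let $D$ be a divisor with all coefficients at most $1$ such that $\mult_YD\geq1+u$.
If $Y$ is empty, assume that $\deg D\geq1$.
Then
\[
u\reg(Y)\leq\deg D-1.
\]
\end{lem}

\begin{proof}
We may assume that $Y\neq\emptyset$.
Let $s=\reg(Y)$.
The forms of degree $s$ in $I(Y)$ have no common factor.
We can therefore choose as many of them as we like such that no two share a component and none shares a component with $D$.
Averaging their divisors gives a divisor $E$ of degree $s$ with $\mult_YE\geq1$, with all coefficients less than $1/2$, and with no component in common with $D$.

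For rational $0<\delta<1/2$, set $D'=(1-\delta)D+(1-u+2\delta)E$.
All coefficients of $D'$ are less than $1$, and $\mult_YD'\geq2$.
By (F1), $\mathcal J(D')$ defines a finite scheme containing $Y$, and this scheme imposes independent conditions on forms of degree $\lfloor\deg D'\rfloor-2$.
Hence so does $Y$, and $s\leq\deg D'-1$.
Letting $\delta\to0$ gives $s\leq\deg D+(1-u)s-1$, as required.
\end{proof}

Next we allow large coefficients.
Here and below, a \emph{reduced curve} is a sum of distinct irreducible curves, and the empty sum is allowed.

\begin{lem}\label{LemSplit}
Let $Y$ be a nonempty finite set and let $D$ be a divisor with $\mult_YD\geq2$.
Then there is a reduced curve $A$, each component of which has coefficient greater than $1$ in $D$, such that
\[
\deg A+\reg(Y\setminus A)\leq\deg D-1.
\]
\end{lem}

\begin{proof}
Let $A_0$ be the sum of all curves having coefficient greater than $1$ in $D$.
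If $Y\not\subseteq A_0$, delete the components of $A_0$ from $D$.
Lemma \ref{LemReg}, applied to the resulting divisor and to $Y\setminus A_0$ with $u=1$, shows that $A=A_0$ works.

Suppose that $Y\subseteq A_0$.
If $A_0$ is smooth at some $p\in Y$, then $\deg(D-A_0)\geq\mult_p(D-A_0)\geq1$, so $A=A_0$ works again.
Otherwise $\mult_YA_0\geq2$.
Then $\reg(Y)\leq\deg A_0-1$ by Lemma \ref{LemReg}, and we take $A=0$.
\end{proof}

\begin{notation}
For a reduced curve $B$, put $\cost(B)=\deg B+\reg(Z\setminus B)$.
If $g$ is an equation of $B$, this is the regularity of the subideal $g\,I(Z\setminus B)$ of $I$.
\end{notation}

The following criterion reduces, when all the curves are empty, to the argument behind the upper bound in \eqref{EqBH}.

\begin{lem}\label{LemCriterion}
Let $f$ be a nonzero form, and let $B_1,\ldots,B_r$ be reduced curves such that
\begin{enumerate}[(1)]
\item $B_1+\cdots+B_r\leq\Div(f)$;
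\item $\sum_{i}\max(1,\mult_pB_i)\leq\mult_pf$ for all $p\in Z$; and
\item $\sum_i\cost(B_i)\leq\deg f-j$.
\end{enumerate}
Then $f\in M^jI^r$.
\end{lem}

\begin{proof}
Let $g_i$ be an equation of $B_i$, and let $J=\prod_iI(Z\setminus B_i)$.
By (1), we can write $f=g_1\cdots g_rf'$.
By (2), the multiplicity of $f'$ at each $p\in Z$ is at least the number of indices $i$ with $p\notin B_i$.
Hence $f'$ lies in the saturation of $J$.
By (3) and (F2),
\[
\deg f'\geq j+\sum_i\reg(Z\setminus B_i)\geq j+\reg(J).
\]
Now $J$ agrees with its saturation in degrees at least $\reg(J)$, and it is generated in degrees at most $\reg(J)$.
Thus $f'\in M^jJ$.
Since $g_iI(Z\setminus B_i)\subseteq I$ for each $i$, we get $f\in M^jI^r$.
\end{proof}

When $m\geq2r$, one curve serves for all $r$ factors.

\begin{prop}\label{PropLarge}
Let $a=\wa(I)$.
If $m\geq2r$ and $j\leq am-(2a-1)r$, then $I^{(m)}\subseteq M^jI^r$.
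\end{prop}

\begin{proof}
Let $f\in I^{(m)}$ be a nonzero form.
Apply Lemma \ref{LemSplit} to $Z$ and $\frac2m\Div(f)$ to obtain $A$, and put $B_i=A$ for all $i$.
Each component of $A$ occurs in $\Div(f)$ more than $m/2\geq r$ times.
This gives condition (1) of Lemma \ref{LemCriterion} and, since $m\geq r$, also condition (2).
Finally, $\deg f\geq am$, so
\[
\deg f-r\cost(A)\geq\Big(1-\frac{2r}m\Big)\deg f+r\geq a(m-2r)+r\geq j. \qedhere
\]
\end{proof}

\subsection{Symbolic Exponents Below $2r$}

Now let $m=2r-k$ with $k\geq1$, and let $a=\wa(I)$.
The hypothesis of Theorem \ref{ThmEarlyMain}(a) becomes $0\leq j\leq r-ka$, and we assume it throughout this subsection.
Put $\e=k/r$.
Then $0<\e\leq1/a\leq1$, and so $m\geq r$.

The plan is as follows.
For $f\in I^{(m)}$, the divisor $\Phi=\frac1r\Div(f)$ is only known to satisfy $\mult_Z\Phi\geq2-\e$.
We raise the multiplicity to $2$ by adding $\e\Psi$, where $\Psi$ nearly computes the Waldschmidt constant.
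This may push the coefficient of a curve $C$ above $1$.
We would then like to put $C$ in every $B_i$, but $C$ may occur in $\Div(f)$ fewer than $r$ times.
So $C$ must be left out of some of the $B_i$.
We will leave out different curves at different indices, and show that the extra cost is recovered on average.
A simpler device of the same kind appears in the coloring bound for the resurgence of cover ideals of graphs \cite{JKM}.

We first choose $\Psi$.

\begin{lem}\label{LemPsi}
Let $f$ be a nonzero form.
There are divisors $\Psi$ with $\mult_Z\Psi\geq1$, of degree arbitrarily close to $a$, such that:
\begin{enumerate}[(a)]
\item all coefficients of $\Psi$ are at most $1$;
\item $\Psi$ has at least two components, one of which is not a component of $\Div(f)$; and
\item if $a<2$, then all components of $\Psi$ are lines.
\end{enumerate}
\end{lem}

\begin{proof}
Lowering to $1$ any coefficient that exceeds $1$ preserves the condition $\mult_Z\Psi\geq1$, which gives (a).
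Adding a small multiple of a general line gives (b).

For (c), suppose that $a<2$.
Four points with no three collinear are a complete intersection of two conics and have Waldschmidt constant $2$, so $Z$ contains no such four points.
Hence either $Z$ lies on a line, which computes $a=1$, or $Z$ consists of $n\geq2$ points $p_1,\ldots,p_n$ on a line $L_0$ and one point $p_0\notin L_0$.
In the second case $a=2-1/n$, by \cite[Lemma 3.1]{DJ} if $n\geq3$ and by \cite[Lemma 2.4.1]{BH} if $n=2$.
This value is attained by $(1-\frac1n)L_0+\frac1n(L_1+\cdots+L_n)$, where $L_i$ is the line through $p_0$ and $p_i$.
\end{proof}

\begin{notation}\label{NotSetup}
Fix a nonzero form $f\in I^{(m)}$ which is not divisible by the $r$th power of any nonconstant form.
Choose $\Psi$ as in Lemma \ref{LemPsi}, of degree $b$ with $\e b<1+1/r$, and put
\[
\theta=\max(0,\e b-1).
\]
Since $\e a\leq 1$, the error term $\theta$ tends to $0$ as $b\to a$.
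Write
\[
\Phi=\tfrac1r\Div(f)=\sum(1-e_C)\,C,\qquad \Psi=\sum\sigma_C\,C,\qquad d_C=\deg C.
\]
By the assumption on $f$, each $re_C$ is a positive integer.
For each component $C$ of $\Psi$, define $\lambda_C>-\e$ by
\[
e_C=\sigma_C(\e+\lambda_C).
\]
Thus $C$ has coefficient exactly $1$ in $\Phi+(\e+\lambda_C)\Psi$.
\end{notation}

Consider the function $\lambda\mapsto\sum_C\sigma_Cd_C\min(\lambda_C,\lambda)$, where the sum is over the components of $\Psi$.
It is continuous and piecewise linear with rational data, and it is nonpositive at $\lambda=0$.
For large $\lambda$ it equals $\sum_Cd_Ce_C-\e b$.
This is positive, because $\sum_Cd_Ce_C\geq1+1/r$ by Lemma \ref{LemPsi}(b).
We may therefore fix a rational number $\lambda\geq0$ such that
\begin{equation}\label{EqLevel}
\sum_C\sigma_Cd_C\bar\lambda_C=0,\qquad\text{where }\bar\lambda_C=\min(\lambda_C,\lambda).
\end{equation}

\begin{defn}
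A component $C$ of $\Psi$ is \emph{available} if $\lambda_C<\lambda$, and \emph{critical} if $\lambda_C<0$.
\end{defn}

Every critical curve is available.
The critical curves are exactly the curves having coefficient greater than $1$ in $\Phi+\e\Psi$.

For each component $C$ of $\Psi$, put $q_C=\sigma_Cd_C(\e+\bar\lambda_C)>0$.
Then $\sum_Cq_C=\e b$ by \eqref{EqLevel}.
For available $C$, put
\[
\pi_C=\min(d_C,2)\,e_C\leq d_Ce_C=q_C.
\]
The integers $r\pi_C$ have sum at most $r\e b<r+1$, hence at most $r$.
So we can choose pairwise disjoint sets $N_C\subseteq\{1,\ldots,r\}$ with $|N_C|=r\pi_C$, one for each available $C$.

\begin{defn}
A sequence $B_1,\ldots,B_r$ of reduced curves is \emph{admissible} if, for every $i$, each component $C$ of $B_i$ is available and satisfies $i\notin N_C$.
\end{defn}

\begin{lem}\label{LemAdmissible}
An admissible sequence satisfies conditions (1) and (2) of Lemma \ref{LemCriterion}.
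\end{lem}

\begin{proof}
Both conditions are preserved when components are removed from the $B_i$.
We may therefore assume that $B_i$ is the sum of all available $C$ with $i\notin N_C$.
An available curve $C$ then occurs in $r(1-\pi_C)\leq r(1-e_C)$ of the $B_i$, which proves (1).

For (2), fix $p\in Z$ and let $\Sigma=\sum_i\max(1,\mult_pB_i)$.
There are three cases.
\begin{enumerate}[(a)]
\item Suppose that $p$ lies on at least two available curves.
As the sets $N_C$ are disjoint, $p$ lies on every $B_i$, and so $\Sigma\leq\mult_pf$ by (1).
\item Suppose that $p$ lies on no available curve, or on exactly one and that curve is smooth at $p$.
Then $\Sigma=r\leq m\leq\mult_pf$.
\item Suppose that $p$ lies on exactly one available curve $C$, and that $\nu=\mult_pC\geq2$.
Then $d_C\geq2$, so $\pi_C=2e_C$ and
\[
\Sigma=r\big(\nu(1-2e_C)+2e_C\big)\leq r\nu(1-e_C)\leq\mult_pf. \qedhere
\]
\end{enumerate}
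\end{proof}

It remains to find an admissible sequence of small total cost.
To each index $i$ we attach a number $\kappa_i$, by setting $\kappa_i=\lambda_C$ if $i\in N_C$, and $\kappa_i=\lambda$ if $i$ lies in none of the sets $N_C$.
The cost of $B_i$ will depend on $\kappa_i$ through the increasing function
\[
h(\kappa)=\frac{\kappa}{1+\kappa}\qquad(\kappa>-1).
\]
The next lemma is the reason for the choice of $\lambda$ in \eqref{EqLevel}.

\begin{lem}\label{LemAverage}
We have $\frac1r\sum_{i=1}^rh(\kappa_i)\geq-\theta$.
\end{lem}

\begin{proof}
For $\kappa>-1$, we have
\[
(\e+\kappa)h(\kappa)-\e\kappa=\frac{(1-\e)\kappa^2}{1+\kappa}\geq0.
\]
Hence $\sum_Cq_Ch(\bar\lambda_C)\geq\e\sum_C\sigma_Cd_C\bar\lambda_C=0$.
Recall that $\pi_C\leq q_C$ if $C$ is available, and that $\bar\lambda_C=\lambda$ otherwise.
Therefore
\begin{align*}
\frac1r\sum_ih(\kappa_i)
&=h(\lambda)-\sum_{C\text{ available}}\pi_C\big(h(\lambda)-h(\lambda_C)\big)\\
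&\geq h(\lambda)-\sum_Cq_C\big(h(\lambda)-h(\bar\lambda_C)\big)
\;\geq\;(1-\e b)h(\lambda).
\end{align*}
Since $0\leq h(\lambda)<1$, the last quantity is at least $-\theta$.
\end{proof}

\begin{notation}
Let $B$ be the sum of the critical curves.
For critical $C$, put
\[
\ell_C=-\lambda_C\quad\text{and}\quad\eta_C=\sigma_C\ell_C,
\]
so that $0<\eta_C\leq\ell_C<\e$, and $C$ has coefficient $1+\eta_C$ in $\Phi+\e\Psi$.
Let $\Phi'$ and $\Psi'$ be obtained from $\Phi$ and $\Psi$ by deleting the critical components, and set
\[
b'=\deg\Psi',\quad T=\deg(\Phi'+\e\Psi')-1,\quad
S=\sum_{C\text{ critical}}\eta_Cd_C,\quad G=\max(0,T+1-2b').
\]
\end{notation}

With this notation, $0\leq G\leq T+1$ and $T\leq G+2b'-1$, and
\begin{equation}\label{EqTotal}
\deg B+T+S=\deg\Phi+\e b-1.
\end{equation}
Since $(\e-\ell_C)/(1-\ell_C)\leq\e$, each critical curve $C$ also satisfies
\begin{equation}\label{EqPi}
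\frac{\pi_C}{1-\ell_C}\leq\min(d_C,2)\,\e\,\sigma_C.
\end{equation}

We now estimate the cost of leaving out one critical curve.

\begin{lem}\label{LemOmit}
Let $C$ be critical, and let $\xi_C=\cost(B-C)-\deg B$. Then:
\begin{enumerate}[(a)]
\item $(1-\ell_C)\xi_C\leq T+\ell_C(d_C-b')$; and
\item $\pi_C\xi_C\leq\pi_C\big(T-Gh(\lambda_C)\big)+(1+\theta)\eta_Cd_C$.
\end{enumerate}
\end{lem}

\begin{proof}
We drop the subscript $C$ from $\xi$, $\ell$, $\eta$, $\sigma$, $\pi$ and $d$.
Let $Y=Z\setminus(B-C)$, so that $\reg(Y)=\xi+d$.
No critical curve other than $C$ meets $Y$, and all coefficients of $\Phi'+\e\Psi'$ are at most $1$.

\textbf{Part (a):}
The divisor $C+\Phi'+(\e-\ell)\Psi'$ has all coefficients at most $1$ and degree at least $1$.
Near $Y$ it agrees with $\Phi+(\e-\ell)\Psi$, so it has multiplicity at least $2-\ell$ on $Y$.
Lemma \ref{LemReg} with $u=1-\ell$ gives
\[
(1-\ell)(\xi+d)\leq T-\ell b'+d,
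\]
which is (a).

\textbf{Part (b):}
From (a) and $T\leq G+2b'-1$, we get
\begin{equation}\label{EqFirst}
\xi-T\leq\frac{\ell}{1-\ell}\,(T+d-b')\leq\frac{\ell}{1-\ell}\,(G+b'+d-1).
\end{equation}
We need a second estimate for small $\sigma$.
The divisor $C+(\Phi'+\e\Psi')/(1+\eta)$ also has all coefficients at most $1$ and degree at least $1$.
Near $Y$ it agrees with $(\Phi+\e\Psi)/(1+\eta)$, so it has multiplicity at least $2/(1+\eta)$ on $Y$.
Lemma \ref{LemReg} with $u=(1-\eta)/(1+\eta)$ gives
\[
(1-\eta)(\xi+d)\leq T+1+(1+\eta)(d-1),
\]
that is, $(1-\eta)(\xi-T)\leq\eta(T+2d-1)$.
Since $T+2d-1\leq G+2(b'+d-1)$ and $\eta=\sigma\ell\leq\ell$, it follows that
\begin{equation}\label{EqSecond}
\xi-T\leq\frac{\ell}{1-\ell}\,\big(G+2\sigma(b'+d-1)\big).
\end{equation}

Let $s=\min(\sigma,1/2)$.
Then $b'\leq b-sd$, and $b\geq1$, so
\[
2s(b'+d-1)\leq2s(b-1)+2s(1-s)d\leq b-1+d/2.
\]
Use \eqref{EqFirst} if $\sigma\geq1/2$ and \eqref{EqSecond} otherwise.
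As $\ell/(1-\ell)=-h(\lambda_C)$, in both cases we obtain
\[
\xi\leq T-Gh(\lambda_C)+\frac{\ell}{1-\ell}\,(b-1+d/2).
\]
Now multiply by $\pi$.
By \eqref{EqPi}, the last term contributes at most $\eta\min(d,2)\,\e\,(b-1+d/2)$.
If $d=1$, this is at most $\eta\e b\leq(1+\theta)\eta$.
If $d\geq2$, it equals
\[
\eta\big(2\e b+\e(d-2)\big)\leq\eta(d+2\theta)\leq(1+\theta)\eta d. \qedhere
\]
\end{proof}

\begin{prop}\label{PropCost}
There is an admissible sequence $B_1,\ldots,B_r$ with
\[
\sum_{i=1}^r\cost(B_i)\leq\deg f+kb-r+\theta(\deg f+2r).
\]
\end{prop}

\begin{proof}
Write $\xi_i=\cost(B_i)-\deg B$.
We will choose the $B_i$ so that
\begin{equation}\label{EqGoal}
\frac1r\sum_i\xi_i\leq T+S+\theta(T+1+S).
\end{equation}
This suffices by \eqref{EqTotal}, because $T+1+S\leq\deg\Phi+\e b\leq\deg\Phi+2$.

If $i\in N_C$ for a critical curve $C$, we take $B_i=B-C$, so that $\xi_i=\xi_C$.
Call all other indices \emph{ordinary}.
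An ordinary index satisfies $0\leq\kappa_i\leq\lambda$.
For these indices, the choice of $B_i$ depends on how $B$ meets $Z$.

\textbf{Case 1:} Assume that $Y=Z\setminus B$ is nonempty.
Let $i$ be ordinary.
Put $\kappa=\kappa_i$ if $G>0$ and $\kappa=0$ if $G=0$, and consider
\[
D=\frac{\Phi'+(\e+2\kappa)\Psi'}{1+\kappa}.
\]
Then $\mult_YD\geq2$, and
\[
\deg D-1=T-(T+1-2b')h(\kappa)=T-Gh(\kappa_i).
\]
Suppose that a curve $C$ has coefficient greater than $1$ in $D$.
Then $C$ is not critical, and $(\e+2\kappa)\sigma_C>e_C+\kappa$.
Since $\sigma_C\leq1$, this gives $(\e+\kappa)\sigma_C>e_C$.
Thus $C$ is a component of $\Psi$ with $\lambda_C<\kappa\leq\kappa_i$.
It follows that $C$ is available and that $i\notin N_C$.

Let $A$ be the curve given by Lemma \ref{LemSplit} for $Y$ and $D$, and put $B_i=B+A$.
By the previous paragraph, the resulting sequence is admissible, and
\begin{equation}\label{EqOrdinary}
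\xi_i\leq T-Gh(\kappa_i)\quad\text{for all ordinary }i.
\end{equation}
Combining \eqref{EqOrdinary} with Lemma \ref{LemOmit}(b), and then applying Lemma \ref{LemAverage}, we find that
\[
\frac1r\sum_i\xi_i\leq T-\frac Gr\sum_ih(\kappa_i)+(1+\theta)S\leq T+S+\theta(G+S).
\]
Since $G\leq T+1$, this proves \eqref{EqGoal}.

\textbf{Case 2:} Assume that $Z\subseteq B$, and that some critical curve $C_0$ contains no point of $Z$ at which $B$ is smooth.
Then each point of $Z\setminus(B-C_0)$ is a singular point of $C_0$.
Lemma \ref{LemReg}, with $D=C_0$ and $u=1$, gives $\reg(Z\setminus(B-C_0))\leq\deg C_0-1$.
Put $B_i=B-C_0$ for all ordinary $i$.
The sequence is admissible, and for ordinary $i$ we have
\[
\xi_i\leq-1\leq T-G\leq T-Gh(\kappa_i).
\]
Thus \eqref{EqOrdinary} holds, and we conclude as in Case 1.

\textbf{Case 3:} Assume that $Z\subseteq B$, and that every critical curve $C$ contains a point $p_C\in Z$ at which $B$ is smooth.
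Put $B_i=B$ for all ordinary $i$.
The sequence is admissible, and $\xi_i=0$ for ordinary $i$.

At $p_C$, the divisor $\Phi'+\e\Psi'$ has multiplicity at least $1-\eta_C$, and $\Psi'$ has multiplicity at least $1-\sigma_C$.
Since multiplicity is bounded by degree, $T+\eta_C\geq0$ and $b'\geq1-\sigma_C$.
Lemma \ref{LemOmit}(a) now gives
\[
(1-\ell_C)\xi_C\leq(T+\eta_C)+\ell_C(d_C-1).
\]
Both terms on the right are nonnegative, so \eqref{EqPi} yields
\[
\pi_C\xi_C\leq\e\sigma_Cd_C(T+\eta_C)+2\e\eta_C(d_C-1).
\]
If $d_C\geq2$, then $a\geq2$ by Lemma \ref{LemPsi}(c), and so $2\e\leq1$.
The last term is therefore always at most $\eta_C(d_C-1)$.

Let $\eta$ be the sum of the $\eta_C$ over all critical $C$.
There is at least one critical curve, since $Z\neq\emptyset$, so $0\leq T+\eta\leq T+S$.
Also, $\sum_C\e\sigma_Cd_C\leq1+\theta$.
Summing over the critical curves gives
\[
\frac1r\sum_i\xi_i\leq(1+\theta)(T+\eta)+S-\eta\leq T+S+\theta(T+S),
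\]
which proves \eqref{EqGoal}.
\end{proof}

We can now complete the proof of Theorem \ref{ThmEarlyMain}(a).
The first step, removing $r$th powers from $f$, is also used in \cite{BHM}.

\begin{thm}\label{ThmSmall}
Let $I$ be the ideal of a nonempty finite set $Z\subset\P^2$.
If $k\geq1$ and $0\leq j\leq r-k\wa(I)$, then $I^{(2r-k)}\subseteq M^jI^r$.
\end{thm}

\begin{proof}
Fix $r$, $k$ and $j$.
Suppose that the statement fails, and choose $Z$ and a form $f\in I^{(2r-k)}\setminus M^jI^r$ giving a counterexample with $\deg f$ as small as possible.
Let $a=\wa(I)$.

Assume first that $f=g^rf'$, where $g$ defines an irreducible curve $C$.
There are three possibilities.
\begin{enumerate}[(a)]
\item If $Y=Z\setminus C$ is nonempty, then $f'\in I(Y)^{(2r-k)}$ and $\wa(I(Y))\leq a$.
By minimality, $f'\in M^jI(Y)^r$.
Since $gI(Y)\subseteq I$, we get $f\in M^jI^r$.
\item If $Z\subseteq C$ and $C$ is smooth at some $p\in Z$, then $\deg f'\geq\mult_pf'\geq r-k\geq j$.
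Since $g\in I$, we get $f\in M^jI^r$.
\item If $C$ is singular at every point of $Z$, then the partial derivatives of $g$ lie in $I$.
By Euler's formula $g\in MI$, so $f\in M^rI^r\subseteq M^jI^r$.
\end{enumerate}
Each possibility contradicts the choice of $f$.

Thus $f$ is as in Notation \ref{NotSetup}.
As $b\to a$, the bound in Proposition \ref{PropCost} tends to $\deg f+ka-r$, which is at most $\deg f-j$.
Choose $\Psi$ so that the bound is less than $\deg f-j+1$.
Costs are integers, so the resulting admissible sequence satisfies condition (3) of Lemma \ref{LemCriterion}.
It satisfies conditions (1) and (2) by Lemma \ref{LemAdmissible}.
Hence $f\in M^jI^r$, a contradiction.
\end{proof}

\section{Consequences and Applications}\label{SecCons}

\subsection{Star Configurations}

We first check that Theorem \ref{ThmEarlyMain}(a) is sharp for every $a\in\{1,\frac32,2,\frac52,\ldots\}$.

\begin{prop}\label{PropStar}
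Let $I$ be the ideal of a star configuration on $s$ lines.
Then $a=\wa(I)$ equals $s/2$, and $\rho(I)=2-1/a$.
For even $m$, we have $I^{(m)}\subseteq M^jI^r$ if and only if $j\leq am-(2a-1)r$.
\end{prop}

\begin{proof}
By \cite[Lemmas 2.4.1 and 2.4.2]{BH}, we have $a=s/2$ and $\alpha(I)=\reg(I)=s-1=2a-1$.
So $\rho(I)=2-1/a$ by \eqref{EqBH}.
Let $F$ be the product of the $s$ linear forms.
For even $m$, the form $F^{m/2}$ lies in $I^{(m)}$ and has degree $am$, while $\alpha(M^jI^r)=j+(2a-1)r$.
The stated condition is therefore necessary, and it is sufficient by Theorem \ref{ThmEarlyMain}(a).
\end{proof}

Thus no set of points has larger resurgence than a star configuration with the same Waldschmidt constant.
Moreover, for even $k$, the threshold $r\geq k\wa(I)$ for the containment $I^{(2r-k)}\subseteq I^r$ cannot be lowered.

\subsection{Uniform Bounds}

\begin{proof}[Proof of Theorem \ref{ThmEarlyUniform}]
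Clearly $\wa(I)\leq\alpha(I)\leq d$.
Also, $I^{(m)}$ contains a nonzero form of degree $t$ as soon as $\binom{t+2}2>n\binom{m+1}2$, and letting $m\to\infty$ gives $\wa(I)\leq\sqrt n$.
Hence $\wa(I)\leq c$.
Part (a) now follows from Theorem \ref{ThmEarlyMain}(a), and part (b) from Theorem \ref{ThmSmall}.
\end{proof}

In particular, if $I^{(2r-1)}\not\subseteq I^r$, then there are more than $r^2$ points and they lie on no curve of degree $r$.
We can also say how quickly resurgences in the plane are able to approach $2$.

\begin{cor}\label{CorExtremal}
Let $\rho_d$ be the supremum of $\rho(I(Z))$ over all nonempty finite sets $Z$ lying on a curve of degree $d$, and let $\rho'_n$ be the supremum over all nonempty sets of at most $n$ points, where $n\geq2$.
Then
\[
\frac1d\leq2-\rho_d\leq\frac2{d+1}
\qquad\text{and}\qquad
\frac1{\sqrt n}\leq2-\rho'_n\leq\frac2{\lfloor\sqrt{2n}\rfloor}.
\]
\end{cor}

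\begin{proof}
The lower bounds follow from Theorem \ref{ThmEarlyUniform}(a).
For the upper bounds, apply Proposition \ref{PropStar}.
A star configuration on $d+1$ lines lies on the union of any $d$ of them, and one on $\lfloor\sqrt{2n}\rfloor$ lines has at most $n$ points.
\end{proof}

\subsection{Limits of the Results}

We close with two remarks on the hypotheses.

\begin{rem}
By \cite[Theorem 1.5]{BHM}, we have $I^{((s+1)r)}\subseteq M^r(I^{(s)})^r$.
One might therefore expect that $I^{(m)}\subseteq(I^{(s)})^r$ whenever $m/r\geq s+1-1/\wa(I)$, which for $s=1$ is Theorem \ref{ThmEarlyMain}(a).
The almost collinear points of \cite{DJ} show that this is false.

Let $I=(x,y)\cap(z,F)$, where $F\in K[x,y]$ is a squarefree form of degree $5$.
Then $\wa(I)=9/5$, so the expected threshold for $s=3$ is $31/9$.
Give $x$, $y$ and $z$ the weights $1$, $1$ and $2$.
The ideal $I^{(3)}=(x,y)^3\cap(z,F)^3$ is spanned by products $Hz^l$, where $H\in K[x,y]$ is a form of degree at least $\max(3,15-5l)$.
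Each of these has weight at least $9$.
On the other hand, $z^4F\in I^{(5)}$ has weight $13$.
Since $31\cdot13<45\cdot9$, the form $(z^4F)^{31}$ lies in $I^{(155)}$ but not in $(I^{(3)})^{45}$, although $155/45=31/9$.
\end{rem}

\begin{rem}\label{RemCharP}
Let $I$ be the ideal of all but one of the points of $\P^2(\mathbb F_q)$.
Then $\wa(I)=q$ and $\rho(I)=2-1/q$ by \cite[Theorem 3.2]{DHNSST}.
These points lie on the curve $x^qy-xy^q=0$ of degree $d=q+1$, so \eqref{EqConj} fails for them when $q>2$.
By contrast, they satisfy $\rho(I)=2-1/\wa(I)$ exactly.
Our proof uses characteristic $0$ through (F1) and Euler's formula, and we do not know whether Theorem \ref{ThmEarlyMain}(a) holds over every field.
If it does, then these examples show that the gaps $1/d$ and $1/\sqrt n$ are asymptotically optimal among bounds valid in all characteristics.
\end{rem}

\end{document}
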